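\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[textwidth=160mm,textheight=232mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\title[Large quotients of the Suzuki and Ree curves]
{A characterization of the large quotients\\ of the Suzuki and Ree curves}
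\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\cD$ be the Suzuki or the Ree curve over $\F_q$, and fix
$\varepsilon>0$. We prove that, for large $q$, a curve of genus at least
$\varepsilon g(\cD)$ whose Frobenius eigenvalues occur among those of $\cD$
is a Galois quotient of $\cD$. The covering comes from a general theorem,
valid in every characteristic, on curves with many points and a plane model
of small degree. The proof combines St\"ohr--Voloch theory with the
Hrushovski--Lang--Weil estimate.
\end{abstract}
\maketitle

\section{Introduction}
Each of the three Deligne--Lusztig curves \cite{DL,HKT} is determined by its
genus and its number of rational points. This was proved by R\"uck and
Stichtenoth \cite{RS} for the Hermitian curve, by Fuhrmann and Torres
\cite{FT} for the Suzuki curve, and recently by Tafazolian \cite{Taf} for
the Ree curve. The proofs begin by showing that the two numbers fix the
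Frobenius eigenvalues. By a theorem of Kleiman and Serre
\cite[Proposition~6]{Lachaud}, a curve covered by a given curve has no
further eigenvalues. One is thus led to ask for a converse: does a curve
with the eigenvalues of a Deligne--Lusztig curve, but with smaller genus,
arise from it as a quotient?

For the Hermitian curve this is the covering problem for maximal curves.
Some condition on the genus is needed, by the example of Giulietti and
Korchm\'aros \cite{GK}. Korchm\'aros and Torres \cite{KT2} treated the
range of the two largest genera, and Ma and Wang \cite{MW} have now shown
that, over all but small fields, the answer is positive above the genus of
the Giulietti--Korchm\'aros curve. For the Suzuki and Ree curves many
quotients have been computed \cite{GKT,CO}, but we know of no converse in
any genus of comparable size other than the largest. We prove one for all
genera above a fixed fraction of the largest.

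Let $q=pq_0^2$, where $p\in\{2,3\}$ and $q_0>1$ is a power of $p$. Let
$\cD/\F_q$ be the Suzuki curve if $p=2$ and the Ree curve if $p=3$. Its
genus and the minimal polynomial $P$ of its Frobenius endomorphism are as
follows; see \cite{HKT,TT}.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 p&g(\cD)&P(T)\\ \hline
 2&q_0(q-1)&T^2+2q_0T+q\\
 3&\frac32q_0(q-1)(q+q_0+1)&T^4+3q_0T^3+2qT^2+3q_0qT+q^2
\end{array}
\end{equation}
If $n=\deg P$, then $\#\cD(\F_q)=q^{1+n/2}+1$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a number $q(\varepsilon)$ with the
following property. Let $\cD$ be the Suzuki or the Ree curve over $\F_q$,
with $q>q(\varepsilon)$, and let $X/\F_q$ be a curve with
$g(X)\ge\varepsilon g(\cD)$. If every Frobenius eigenvalue of $X$ is a
Frobenius eigenvalue of $\cD$, then $X$ is $\F_q$-isomorphic to $\cD/G$ for
some group $G$ of $\F_q$-automorphisms of $\cD$.
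\end{theorem}

Nothing is assumed about the multiplicities of the eigenvalues. Together
with \cite{MW}, the theorem shows that for all three Deligne--Lusztig
curves a large isogeny factor of the Jacobian can be a Jacobian only if it
comes from a Galois quotient. In particular, the curves of large genus with
these eigenvalues are classified by the small subgroups of the Suzuki and
Ree groups. The first new case is the following.

\begin{corollary}\label{cor:second}
For large $q$, the second largest genus of a curve over $\F_q$ whose
Frobenius eigenvalues are roots of $P$ is $q_0(q-2)/2$ if $p=2$, and
$(2g(\cD)-q+1)/4$ if $p=3$. It is attained by a unique curve up to
$\F_q$-isomorphism.
\end{corollary}

The difficulty in Theorem~\ref{thm:main} is to produce a covering when no
group and no morphism is given. We obtain it from a result which involves
neither the eigenvalues nor the characteristic. A nonconstant function on a
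curve with $N$ rational points has degree at least $N/(q+1)$. The theorem
concerns curves having a plane model whose degree is of this least possible
order.

\begin{theorem}\label{thm:general}
For all $C\ge1$ and $\eta>0$ there is a number $C'$ with the following
property. Let $q>C'$ be any prime power, and let $X/\F_q$ be a curve of
genus $g$ with $N$ rational points, where $g\sqrt q/C\le N\le q^C$. Suppose
that $X$ is birational over $\Fb_q$ to a plane curve of degree at most
$CN/q$. Then there are an integer $e\ge2$ and a Galois covering $Y\to X$
over $\F_q$, of degree $d\le C'$, such that
\[
 \bigl|dN-q^{e/2}\bigr|\le\eta q^{e/2},\qquad
 \bigl|\#Y(\F_q)-q^{e/2}\bigr|\le\eta q^{e/2}.
\]
\end{theorem}

The argument runs as follows. Along a sequence of curves, the functions of
degree $O(N/q)$ form a finitely generated field. In
Section~\ref{sec:small} we show that its images under the powers of a map
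$f\mapsto f^Q$, with $Q$ of the order of $\sqrt q$, form a chain in which
each step adds one variable. Distant members of the chain are independent,
but may still be linked by a finite extension. This extension defines $Y$
(Section~\ref{sec:cover}). On $Y$ no such link remains, and a point count
shows that $Y$ is the whole solution set of a system of difference
equations, not just one of its components (Section~\ref{sec:count}). This
gives Theorem~\ref{thm:general}. Section~\ref{sec:series} identifies a
curve with the eigenvalues of $\cD$ and about as many rational points;
here we use \cite{FT,Taf}. Finally, Section~\ref{sec:lift} proves that $Y$
has no new eigenvalues.

The extension in Section~\ref{sec:cover} is a variant of the core of a
difference field \cite{Babbitt}, and its construction follows ideas in
\cite{CH,Hgroupoid}. Tangent directions are used in \cite{MW} to prove that
certain auxiliary curves are rational. They serve a similar purpose in
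Section~\ref{sec:lift}, by a different argument. Unlike \cite{MW}, we
obtain no explicit constants, and we do not let $\varepsilon$ decrease like
a power of $q$.

Unless it is given as a subvariety, a curve is smooth, projective and
geometrically irreducible. We write $\Phi$ for its $q$-Frobenius morphism
and put $\ell=\sqrt q$, $N_j=\#X(\F_{q^j})$ and $N=N_1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sequences of curves}
We shall work with a sequence of curves $X_\nu/\F_{q_\nu}$, where
$q_\nu\to\infty$. Fix a nonprincipal ultrafilter on the indices and drop
$\nu$ from the notation. Assertions are meant for almost all $\nu$, and the
symbols $O$, $o$, $\gg$, $\asymp$ refer to the ultrafilter. Let
$k\subset K\subset\Omega$ be the ultraproducts of the fields $\Fb_q$,
$\Fb_q(X)$ and $\overline{\Fb_q(X)}$. The field $k$ is algebraically
closed. Its characteristic is $p$ if $p$ is bounded, and zero otherwise.

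A variety over $k$ is the same as a sequence of varieties of bounded
complexity, that is, defined by boundedly many equations of bounded degree
in boundedly many variables. Dimension and irreducibility agree in the two
descriptions \cite{vdDS}. The curves $X$ are in general not of bounded
complexity. The \emph{locus} of a finite tuple in $\Omega$ is the affine
$k$-variety of which it is a generic point. A bar denotes algebraic closure
in $\Omega$.

For $f$ in a finite extension $K'$ of $\Fb_q(X)$, let $\hgt f$ be the degree
of its pole divisor divided by $[K':\Fb_q(X)]$. If $f\in\Omega$ is algebraic
over $k(f_1,\dots,f_r)$, then $\hgt f=O(\max\hgt f_i)$. For nonconstant
$f\in K$, the maps $f$ and $f\circ\Phi$ agree on $X(\F_q)$, so
\begin{equation}\label{eq:gonality}
 \hgt f\ge N/(q+1).
\end{equation}
If $z$ is separating and $i$ is bounded, the chain rule at each point gives
\begin{equation}\label{eq:derivative-height}
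 \hgt D_z^{(i)}f=O(g+\hgt f+\hgt z)
\end{equation}
for the Hasse derivatives of $f\in K$.

Let $Q$ be a power of $p$, not necessarily bounded. For nonzero
$f\in K^{1/Q}$ put $v_y(f)=v_y(f^Q)/Q$. Such an $f$ has at most $Q\hgt f$
zeros. Composition with $\Phi$ is an automorphism of the perfect closure of
$\Fb_q(X)$, so $f\circ\Phi^{-1}$ is defined.

\subsection{Orders}
Let $V\subset L(D)$ be a space of functions on a curve over $\Fb_q$. Its
\emph{orders} are the vanishing orders of its nonzero elements at a general
point. They are at most $\deg D$, and there are $\dim V$ of them. By the
$p$-adic criterion \cite[Corollary~1.9]{SV}, the sum of the $p$-adic digits
of an order is less than $\dim V$. By \cite[Theorem~1]{GV}, for every power
$Q$ of $p$,
\begin{equation}\label{eq:GV}
 \dim_{K^Q}K^QV=\#\{\text{orders of $V$ less than $Q$}\}.
\end{equation}
We need the following form of the St\"ohr--Voloch bound, in which $V$ need
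not be defined over $\F_q$.

\begin{lemma}\label{lem:SV}
Let $d=\deg D$, and let $t$ be a positive integer with $N>d+2gt$. Then $V$
has at most $1+qd/(N-d-2gt)$ orders less than $t$.
\end{lemma}
\begin{proof}
Put $\cL=\cO_X(D)$ and $S=X(\F_q)$. Let $\Delta$ and $\Gamma$ be the diagonal
and the graph of $\Phi$ in $X\times X$. Let $\V_j\subset V\otimes\cO_X$
consist of the sections which, as sections of $\mathrm{pr}_2^*\cL$, vanish
on $j\Delta+\Gamma$. Restriction to $\Gamma$ and to $\Delta$ gives
injections
\[
 (V\otimes\cO_X)/\V_0\hookrightarrow\Phi^*\cL,\qquad
 \V_j/\V_{j+1}\hookrightarrow\cL\otimes\omega_X^j(-S).
\]
Let $r+1$ be the rank of $(V\otimes\cO_X)/\V_t$. It is at least the number
of orders less than $t$. The bundle is globally generated and so has
nonnegative degree. Hence $0\le qd+r(d+2gt-N)$.
\end{proof}

\subsection{Counting solutions}
Suppose that $Q\to\infty$, and let $\phi$ be the automorphism
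$f\mapsto f^Q$ of $\Omega$. It preserves $k$. We write $\phi U$ for the
conjugate of a $k$-variety $U$. We use the following theorem of Hrushovski
\cite[Theorem~1.1]{Hrushovski}; see \cite{ShV} for a geometric proof. The
uniformity of its constants gives the statement over $k$.

\begin{theorem}\label{thm:HLW}
Let $U$ and $W\subset U\times\phi U$ be irreducible $k$-varieties of
dimension $d$, such that both projections of $W$ are dominant. Let $\mu$ be
the degree of the first projection divided by the inseparable degree of the
second. For every sufficiently small dense open set $W^\circ\subset W$,
\[
 \#\{y\in U(\Fb_q):(y,y^Q)\in W^\circ\}=(\mu+o(1))Q^d.
\]
\end{theorem}

We also use B\'ezout's theorem. If a closed subset of a $d$-dimensional
$k$-variety is cut out by equations of degree $O(Q)$, its $j$-dimensional
components have total degree $O(Q^{d-j})$. This follows by imposing the
equations one at a time.

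\section{Functions of small degree}\label{sec:small}
Put $H=N/q$. In Sections~\ref{sec:small}--\ref{sec:count} we assume that
\begin{equation}\label{eq:hyp}
 H\to\infty,\qquad H\le q^{O(1)},\qquad g=O(H\ell),\qquad
 \Fb_q(X)=\Fb_q(z,w),
\end{equation}
where $z,w$ have height $O(H)$ and $z$ is separating. By the Weil bound,
$g\to\infty$. Therefore $z$ and $w$ are algebraically independent over $k$.
Define
\[
 A=\{f\in K:\hgt f=O(H)\}.
\]
This is a field, and it is algebraically closed in $K$.

\begin{lemma}\label{lem:Q}
There is a power $Q\asymp\ell$ of $p$ such that $A^QA$ is a finite extension
of $A^Q(z)$, and $z$ is transcendental over $A^Q$.
\end{lemma}
\begin{proof}
Put $t=\lfloor N/4g\rfloor$, so that $t\gg\ell$. In this proof $V$ denotes a
finite-dimensional $k$-subspace of $A$. Its poles are bounded by a divisor
of degree $d=O(H)$, and by Lemma~\ref{lem:SV}
\begin{equation}\label{eq:few-orders}
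 V\text{ has at most }1+3d/H\text{ orders less than }t.
\end{equation}

First, an order $\epsilon=o(\ell)$ of $V$ is bounded. We may suppose that
$1,z\in V$. The span of the $r$-fold products of elements of $V$ has the
orders $i+j\epsilon$ for $i+j\le r$. If $\epsilon\to\infty$, these are
distinct and less than $t$, so $\binom{r+2}2\le1+3rd/H$. This is false for
a large fixed $r$.

If $p\to\infty$, let $Q$ be the least power of $p$ with $Q\ge\ell$. An order
less than $Q$ has bounded digits. It is thus $O(Q/p)=o(\ell)$, hence
bounded. If $p$ is bounded, take any power $Q$ of $p$ with
$\ell\ll Q\le t$. In both cases $z$ is transcendental over $K^Q$, because
$Q\to\infty$. Suppose that $u_1,\dots,u_e\in A$ are linearly independent
over $K^Q(z)$. Apply \eqref{eq:GV} and \eqref{eq:few-orders} to the
functions $u_iz^j$, $0\le j\le r$, and let $r$ be large. This gives
$e\le1+3\hgt(z)/H$. Hence $e(Q)=[K^QA:K^Q(z)]$ is finite.

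If $p$ is bounded, divide $Q$ by a fixed power of $p$ so that
$e(Q/p^j)=e(Q)$ for every fixed $j$. Then $K^{Q/p^j}$ and $K^QA$ are linearly
disjoint over $K^Q$. By \eqref{eq:GV}, no $V$ has an order in $[Q/p^j,Q)$.
Thus, in this case too, all orders less than $Q$ are $o(\ell)$ and hence
bounded.

Let $f_1,\dots,f_r\in A$ span $V$. By \eqref{eq:GV}, the $K^Q$-linear
relations among the $f_i$ span, over $K$, the solution space of the system
\[
 \sum_i\xi_iD_z^{(\epsilon)}f_i=0\qquad
 (\epsilon<Q\text{ an order of }V).
\]
The reduced echelon basis of this space therefore has entries in $K^Q$.
By Cramer's rule and \eqref{eq:derivative-height}, the entries have height
$O(H\ell)$. They are thus $Q$-th powers of functions of height
$O(H\ell/Q)$, and lie in $A^Q$.

Consequently $A^QA$ and $K^Q$ are linearly disjoint over $A^Q$, and
$[A^QA:A^Q(z)]=e(Q)$. If $Q/\ell\to\infty$, the entries above are constant
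by \eqref{eq:gonality}. Then $w$ is algebraic over $k(z)$, a contradiction.
So $Q\asymp\ell$.
\end{proof}

We fix this $Q$, put $Q'=q/Q$, and let $\phi(f)=f^Q$.

\begin{lemma}\label{lem:fg}
The field $A$ is finitely generated over $k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Q} and induction, $A$ lies in a finitely generated
extension of $\phi^jA$, for every $j$. So $(\phi^jA)A=(\phi^jA)(a)$ for a
finite tuple $a$ in $A$. Choose $j$ with $Q^j/H\to\infty$. All orders of a
finite-dimensional subspace of $A$ are $O(H)$. By \eqref{eq:GV}, the fields
$A$ and $\phi^jA$ are linearly disjoint over $k$. Hence $A=k(a)$.
\end{proof}

Write $A=k(a)$, where $a$ includes $z,w$, and put $m=\trdeg A/k\ge2$. For
$i\in\mathbb Z$, let $A_i$ be the perfect closure of $\phi^iA$. For a set
$I$ of integers, let $A_I$ be the compositum of the $A_i$ with $i\in I$, and
put $M=A_{\mathbb Z}$. All these fields are perfect.

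The function $f\circ\Phi$ is the $q$-th power of a Galois conjugate of $f$,
so $A\circ\Phi=A^q$. Moreover $q/Q^2$ is a fixed integral power of $p$, and
is $1$ if $p$ is unbounded. Hence $A_i\circ\Phi=A_{i+2}$.

\begin{lemma}\label{lem:reflection}
There is an isomorphism $A_0A_1\to A_0A_{-1}$ which is the identity on $A_0$
and is $f\mapsto f\circ\Phi^{-1}$ on $A_1$.
\end{lemma}
\begin{proof}
Put $a^*=a^Q\circ\Phi^{-1}$, and let $R$ be a polynomial over $k$ with
$R(a,a^Q)=0$. Then $R(a,a^*)$ vanishes at each rational point which is not a
pole of $a$. It belongs to $K^{1/Q'}$ and has height $O(H)$. If it were
nonzero, it would have only $O(H\ell)=o(N)$ zeros. Thus $(a,a^*)$ lies on
the locus of $(a,a^Q)$. Both tuples have transcendence degree $m+1$, by
Lemma~\ref{lem:Q}, so they have the same locus.
\end{proof}

\begin{proposition}\label{prop:chain}
The fields $A_i$ have the following properties.
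\begin{enumerate}
\item $\overline{A_0}\cap\overline{A_1}=k$.
\item $\trdeg A_{[i,j]}/k=m+j-i$ for $i\le j$. For each $t$, the fields
$A_{(-\infty,t]}$ and $A_{[t,\infty)}$ are regular and linearly disjoint
over $A_t$.
\item $\trdeg A_0A_j/A_j=\min\{j,m\}$ for $j\ge0$.
\item There is an automorphism $\iota$ of $M$ which acts on each $A_i$ by
$f\mapsto f\circ\Phi^{-i}$.
\end{enumerate}
\end{proposition}
\begin{proof}
A nonconstant element of $\overline{A_0}$ has height $\asymp H$. For the lower
bound, apply \eqref{eq:gonality} to a nonconstant coefficient of its minimal
polynomial over $K$. So the nonconstant elements of $\overline{A_i}$ have
height $\asymp H\ell^i$, which proves (1). Heights also show that $A_{j+1}$
is not algebraic over $A_{[i,j]}$. Since $\trdeg A_jA_{j+1}/A_j=1$, the
formula in (2) follows.

As $A$ is algebraically closed in $K$, the extension $A_0A_1/A_0$ is regular.
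By Lemma~\ref{lem:reflection}, so is $A_0A_{-1}/A_0$. Apply the powers of
$\phi$, and recall that a regular extension is linearly disjoint from any
extension from which it is algebraically independent. Induction gives the
rest of (2).

Let $d_j$ be the number in (3). By (2), it is the transcendence degree of
$a$ over $A_{[j,\infty)}$. Hence $d_j\le d_{j+1}$ and $d_j\le j$. If
$d_j=d_{j+1}$, the variety with generic point $a$ over
$\overline{A_{[j,\infty)}}$ is defined over both $\overline{A_j}$ and
$\overline{A_{j+1}}$. By (1) it is defined over $k$, so $d_j=m$. This
proves (3).

Compose $f\mapsto f\circ\Phi^{-i}$ with the translate of
Lemma~\ref{lem:reflection} by $\phi^{-i}$. This gives an isomorphism
$A_iA_{i+1}\to A_{-i}A_{-i-1}$ of the form required in (4). By (2), these
isomorphisms fit together.
\end{proof}

\section{The covering}\label{sec:cover}
Define
\[
 \widetilde M=\bigcap_{i\in\mathbb Z}M\overline{A_i},\qquad
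 B_i=\widetilde M\cap\overline{A_i},\qquad G=\Gal(\widetilde M/M).
\]
Clearly $\widetilde M/M$ is Galois and $\phi B_i=B_{i+1}$. Since $M/A_i$ is
regular, $\widetilde M=MB_i$ and $\Gal(B_i/A_i)=G$. Since $M$ is regular over
$A_iA_{i+1}$, the algebraic closure of $A_iA_{i+1}$ in $\widetilde M$ is
\begin{equation}\label{eq:edge}
 B_iA_{i+1}=A_iB_{i+1}=B_iB_{i+1}.
\end{equation}
Thus $B_I=A_IB_t$ for every interval $I$ containing $t$. By base change,
parts (1)--(3) of Proposition~\ref{prop:chain} hold for the fields $B_i$.

\begin{proposition}\label{prop:core}
The group $G$ is finite, and $\widetilde M$ is regular over $B_0B_j$ for all
sufficiently large $j$.
\end{proposition}
\begin{proof}
For $i<j$, put $M_{ij}=M\overline{A_i}\cap M\overline{A_j}$, and let $F_{ij}$
be the algebraic closure of $A_iA_j$ in $M$. The field $F_{ij}$ lies in
$A_{[i,j]}$, so it is finite over $A_iA_j$.

Let $i<t<j$. The algebraic closures of $A_{(-\infty,t]}$ and $A_{[t,\infty)}$
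are linearly disjoint over $\overline{A_t}$. Their composita with $M$
therefore meet in $M\overline{A_t}$, and so
\begin{equation}\label{eq:Mij}
 M_{ij}=\bigcap_{i\le t\le j}M\overline{A_t}.
\end{equation}

Now let $j-i\ge2m$ and $t=i+m$. By Proposition~\ref{prop:chain}, the fields
$A_i,A_t,A_j$ are algebraically independent over $k$, and $A_{[i,j]}$ is
regular over $F_{it}F_{tj}$. Hence an element $f\in F_{ij}$ can be written as
$\sum u_sv_s/\sum u'_sv'_s$, with $u_s,u'_s\in F_{it}$ and
$v_s,v'_s\in F_{tj}$. Specialize a transcendence basis of $A_t$ to general
elements of $k$, keeping $\overline{A_iA_j}$ fixed, and extend the
specialization to these finitely many elements. The $u_s,u'_s$ go to
$\overline{A_i}$, the $v_s,v'_s$ go to $\overline{A_j}$, and the denominator
stays nonzero. Therefore $F_{ij}\subset\overline{A_i}\,\overline{A_j}$.

Consider $\Gal(M\overline{A_i}\,\overline{A_j}/M)$ as a subgroup of
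\[
 \Gal(\overline{A_i}\,\overline{A_j}/A_iA_j)
 =\Gal(\overline{A_i}/A_i)\times\Gal(\overline{A_j}/A_j).
\]
It is the fibre product of the two factors over $\Gal(M_{ij}/M)$, and its
fixed field is $F_{ij}$. Computing its index in both ways gives
\[
 [M_{ij}:M]=[F_{ij}:A_iA_j]<\infty.
\]
By \eqref{eq:Mij}, the fields $M_{-j,j}$ decrease to $\widetilde M$. So $G$ is
finite. Applying powers of $\phi$, we get $M_{0j}=\widetilde M$ for all large
$j$. For such $j$, the algebraic closure of $A_0A_j$ in $\widetilde M=MB_0$ is
$F_{0j}B_0$, of degree at most $|G|^2$. It contains $B_0B_j$, which has degree
$|G|^2$. The two fields are equal.
\end{proof}

Write the separable closure of $A$ in $B_0$ as $A(\theta)$, and put
$b=(a,\theta)$. As $A$ is algebraically closed in $K$, the extension
$K(\theta)/K$ is Galois with group $G$. It defines a Galois covering
$\pi:Y\to X$ over $\Fb_q$. An element $\gamma\ne1$ of $G$ moves $\theta$,
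so it has $O(H)$ fixed points, counted with multiplicity. By the Hurwitz
formula,
\begin{equation}\label{eq:genusY}
 g(Y)=|G|g+O(H).
\end{equation}

\begin{proposition}\label{prop:structure}
The curve $Y$ has an $\F_q$-structure for which $\pi$ and all elements of $G$
are defined over $\F_q$, and
\[
 \#Y(\F_q)=|G|N+O(H\ell).
\]
Its Frobenius morphism, again written $\Phi$, satisfies $k(b\circ\Phi)=k(b^q)$.
Part \textup{(4)} of Proposition~\ref{prop:chain} holds for the $B_i$.
\end{proposition}
\begin{proof}
Extend $f\mapsto f\circ\Phi$ to an automorphism of $\overline{\Fb_q(X)}$. The
induced automorphism of $\Omega$ maps $A_i$ onto $A_{i+2}$, hence $B_0$ onto
$B_2$. It maps $k(b)$ onto the separable closure of $A^q$ in $B_2$, which is
$k(b^q)$. So $\Phi$ lifts to a purely inseparable map $Y\to Y$ of degree $q$.
There are $|G|$ such lifts, and each is the Frobenius morphism of an
$\F_q$-structure compatible with $\pi$.

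Each rational point of $X$ contributes $|G|$ to the total number of fixed
points of the lifts. If the number of fixed points of a lift is not
$O(H\ell)$, the proof of Lemma~\ref{lem:reflection} applies to it, with $b$
in place of $a$. Two distinct lifts of this kind would give a nontrivial
automorphism of $B_0B_1$ fixing $B_0$ and $A_1$, contrary to \eqref{eq:edge}.
Hence there is exactly one, and it has $|G|N+O(H\ell)$ fixed points. Being
unique, it commutes with $G$. Part (4) follows as before.
\end{proof}

\section{The number of rational points}\label{sec:count}
Let $\Sigma$ be the locus of $b$, and let $Z\subset\Sigma\times\phi\Sigma$ be
the locus of $(b,b^Q)$. Their dimensions are $m$ and $m+1$. Write
$b\circ\Phi=\beta(b^q)$, where $\beta$ is a birational map over $k$, and put
$\Theta(y)=\beta(y^q)$.

For $r\ge1$, index the factors of $(\Sigma\times\phi\Sigma)^r$ by
$\mathbb Z/2r$, starting at $0$. Define a rational self-map $\Psi$ by
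\[
 \Psi(y)_{i+1}=y_i^Q\quad(i\text{ even}),\qquad
 \Psi(y)_{i+1}=\beta(y_i^{Q'})\quad(i\text{ odd}).
\]

\begin{lemma}\label{lem:fixed}
Let $U\subset(\Sigma\times\phi\Sigma)^r$ be an irreducible locally closed
$k$-subvariety of dimension $d$ which dominates every factor. Then $\Psi$ has
at most $(1+o(1))q^{d/2}$ fixed points on $U$. If $\Psi$ maps $U$ dominantly
to itself, it has $(1+o(1))q^{d/2}$ fixed points.
\end{lemma}
\begin{proof}
The differential of $\Psi$ vanishes, so its fixed points are isolated. By
B\'ezout's theorem, a proper closed $k$-subvariety of $U$ contains
$O(Q^{d-1})$ of them. Write $\Psi(y)=\psi(y^Q)$. Since $Q'/Q$ is a fixed
integral power of $p$, the map $\psi$ is a generically bijective
correspondence over $k$. If $\psi(\phi U)$ is not dense in $U$, all fixed
points lie in a proper closed $k$-subvariety, and we are done.

Otherwise, apply Theorem~\ref{thm:HLW} to the set of pairs $(\psi(y'),y')$
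with $y'\in\phi U$. The main term $\mu Q^d$ is the degree of $\Psi$ on $U$.
Now $\Psi^2$ is composed of a cyclic shift, the $q$-th power map, and
birational maps of the factors. Its degree on $U$ is thus $q^d$, and that of
$\Psi$ is $q^{d/2}$.
\end{proof}

\begin{proposition}\label{prop:irreducible}
For every sufficiently small dense open set $Z^\circ\subset Z$, the set
\[
 Y^\circ=\{y\in\Sigma:(y,y^Q)\in Z^\circ\}
\]
is a smooth irreducible curve. The map $b$ identifies it with the complement
of $O(H\ell)$ points in $Y$. Moreover $H\asymp\ell^{m-1}$.
\end{proposition}
\begin{proof}
Choose a dense open set $Z^1\subset Z$, lying over the smooth loci of the two
factors, such that the nonempty fibres of $Z^1\to\Sigma$ are geometrically
irreducible curves. Call $(y_0,\dots,y_j)$ a \emph{path} if
$(y_i,y_{i+1})\in\phi^iZ^1$ for all $i$. By part (3) of
Proposition~\ref{prop:chain}, the endpoints of the paths $(b,y_1,\dots,y_m)$
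are dense in $\phi^m\Sigma$. This is a constructible condition on the
starting point. We choose $Z^\circ\subset Z^1$ so that it holds at every
point in the image of $Z^\circ$ in $\Sigma$.

For a suitable fixed power $p^s$, the locus of $(b,b^{Q/p^s})$ is generically
smooth over its second factor; here $s=0$ if $k$ has characteristic zero.
This locus maps bijectively onto $Z$, and we shrink $Z^\circ$ into the image
of the smooth part. Since $y\mapsto y^{Q/p^s}$ has zero differential, the
tangent spaces of $Y^\circ$ have dimension at most one. On the other hand,
$Z^\circ$ has codimension $m-1$ in a smooth variety. Hence $Y^\circ$ is smooth
of pure dimension one. Its degree is $O(\ell^{m-1})$. One component is the
image of an open subset of $Y$, whose complement consists of zeros and poles
of functions of height $O(H\ell)$.

Let $\cC$ be any component, chosen for each index $\nu$, and let $b'$ be the
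tuple of coordinate functions on $\cC$. Then $(b',\phi b',\dots,\phi^jb')$ is a
path. Heights on $\cC$ show that each entry is transcendental over the field
generated by the preceding ones. It is therefore a generic point of the
corresponding fibre. By the choice of $Z^\circ$, there is also a path
$(b',y_1,\dots,y_m)$ with $y_m$ of transcendence degree $m$ over $k(b')$. Each
of its steps must be generic too. Since the fibres are irreducible, the two
paths of length $m$ are conjugate over $k(b')$. It follows that $b'$ is generic
in $\Sigma$, and that $(b',\dots,\phi^jb')$ has the same locus as
$(b,\dots,\phi^jb)$ for every $j$.

In particular $k(b')$ and $k(\phi^{m-1}b')$ are not linearly disjoint over $k$.
By \eqref{eq:GV}, a space of polynomials of bounded degree in $b'$ has an
order at least $Q^{m-1}$ on $\cC$. Thus $\deg\cC\gg\ell^{m-1}$. This shows
that the number $c$ of components is bounded. Applied to $Y$, whose degree is
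$\asymp H$, the two degree bounds give $H\asymp\ell^{m-1}$.

The equality of loci also shows that $(\Theta b',\phi\Theta b')$ is generic in
$Z$. Hence $\Theta$ permutes the components, by purely inseparable maps of
degree $q$. Fix an even $r>2m$ such that $\Theta^r$ preserves each component
and Proposition~\ref{prop:core} holds for $j=r$. Each component has genus
$O(\ell^{2m-2})$. By the Weil bound, it carries $(1+o(1))q^r$ fixed points of
$\Theta^r$.

For $y\in\Sigma$ put $y_{2i}=\Theta^iy$ and $y_{2i+1}=y_{2i}^Q$. Let $\Pi$ be the
locus of $(y_0,\dots,y_r)$ for $y=b$. It has dimension $m+r$. Its endpoint map
to $\Sigma\times\Sigma$ is dominant, and by Proposition~\ref{prop:core} the
generic fibre is geometrically irreducible. Shrink $\Pi$ so that this map is
flat with geometrically irreducible fibres. Then
\[
 U=\{(y_i)_{i\in\mathbb Z/2r}:(y_0,\dots,y_r)\in\Pi,\
 (y_r,\dots,y_{2r})\in\Pi\}
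\]
is irreducible of dimension $2(m+r)-2m=2r$.

On a component $\cC$, the tuple $(y_0,\dots,y_r)$ is defined and lies in $\Pi$
for all but $O(\ell^{m-1+r})$ points $y$. The same holds for
$(y_r,\dots,y_{2r})$, since $\Theta^{r/2}$ is injective. Thus almost every fixed
point of $\Theta^r$ on $Y^\circ$ gives a fixed point of $\Psi$ on $U$.
Lemma~\ref{lem:fixed} yields $(c+o(1))q^r\le(1+o(1))q^r$, so $c=1$.
\end{proof}

\begin{corollary}\label{cor:count}
One has $\#Y(\F_q)=(1+o(1))q^{(m+1)/2}$.
\end{corollary}
\begin{proof}
Take $r=1$. The point $\Psi(b,b^Q)=(b\circ\Phi,b^Q)$ is obtained from $(b,b^Q)$
by applying $\iota$ and composing with $\Phi$. It is therefore generic in $Z$.
By Proposition~\ref{prop:irreducible}, the fixed points of $\Psi$ on a small
$Z^\circ$ are the rational points of $Y$, with $O(\ell^m)$ exceptions. Now
apply Lemma~\ref{lem:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
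If no $C'$ works, choose a counterexample $X_\nu$ for each value $C'=\nu$. If
$H$ is bounded, so is $g$, and the Weil bound gives the conclusion with $Y=X$
and $e=2$. Otherwise \eqref{eq:hyp} holds. Proposition~\ref{prop:structure}
and Corollary~\ref{cor:count} then give the conclusion with $d=|G|$ and
$e=m+1$. In either case almost every $X_\nu$ fails to be a counterexample.
\end{proof}

\section{The Frobenius linear series}\label{sec:series}
For the rest of the paper, $P=\sum_{i=0}^nc_iT^i$ is one of the polynomials in
\eqref{eq:table}, and $\delta=P(1)$. Inspection gives
\begin{equation}\label{eq:coefficients}
 c_0=q^{n/2}>c_1>\dots>c_n=1,\qquad c_iq^i=c_0c_{n-i},\qquad \delta<2c_0.
\end{equation}
In this section $q$ is arbitrary, and $X/\F_q$ is a single curve whose
Frobenius eigenvalues are roots of $P$. Frobenius is semisimple, so $P(\Phi)=0$
on $\Jac(X)$. The roots of $P$ have nonpositive real part, so $X$ has a
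rational point $x_0$. Let $\Gamma_i=\{(x,\Phi^ix)\}\subset X\times X$. The next
lemma adapts the embedding theorem of \cite{KT1}.

\begin{lemma}\label{lem:h}
There are $u_j,v_j\in L(\delta x_0)$ such that the zero divisor of
\begin{equation}\label{eq:h}
 h(x,y)=\sum_ju_j(\Phi^{n/2}x)\,v_j(y)
\end{equation}
is $\sum c_i\Gamma_i$. The series $|\delta x_0|$ is very ample.
\end{lemma}
\begin{proof}
For every $x$ we have $\sum c_i\Phi^ix\sim\delta x_0$. By the seesaw principle,
$\sum c_i\Gamma_i$ is the zero divisor of a section
$h\in L(c_0\delta x_0)\otimes L(\delta x_0)$. For fixed $y$, the zero divisor of
the section $h(\cdot,y)$ is
\begin{equation}\label{eq:dual}
 \sum_ic_iq^i\,\Phi^{-i}y=c_0\sum_ic_i\,\Phi^i(\Phi^{-n}y).
\end{equation}
So $h(\cdot,y)$ is the $q^{n/2}$-th power of an element of $L(\delta x_0)$.
This space is defined over $\F_q$, and \eqref{eq:h} follows.

No $h(\cdot,y)$ is zero, so the series has no base point. The image of $y$
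under the associated morphism determines the divisor \eqref{eq:dual}. The
point $\Phi^{-n}y$ carries more than half of its degree, so the morphism is
injective. Finally, let $t$ be a local parameter at $y$. Near
$(\Phi^{-n}y,y)$, the section $h(x,y')$ is a unit times
\begin{equation}\label{eq:local}
 \prod_{i:\ \Phi^{n-i}y=y}\bigl(t(y')-t(\Phi^ix)\bigr)^{c_i}.
\end{equation}
Since $c_n=1$, its logarithmic derivative in $t(y')$ at $y'=y$ has a pole of
order $q^n$ as a function of $x$. It is not constant, so the morphism is
unramified at $y$.
\end{proof}

\begin{proposition}\label{prop:gap}
If $2N>(q+2)\delta+2g-2$, then $X$ is $\F_q$-isomorphic to $\cD$.
\end{proposition}
\begin{proof}
Embed $X$ by $\cL=\cO_X(\delta x_0)$. The St\"ohr--Voloch bound
\cite[Theorem~2.13]{SV} shows that no plane subseries over $\F_q$ is Frobenius
classical. Hence $\Phi x$ lies on the tangent line at $x$, for every $x$. This
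gives a map $\Phi^*\cL^{-1}\to\cL^{-1}\otimes\omega_X^{-1}$, whose zeros are
simple and are the rational points. Its degree yields the formula of Hefez and
Voloch \cite{HV}:
\begin{equation}\label{eq:HV}
 N+2g-2=(q-1)\delta.
\end{equation}
Put $N_0=2-2g$. Since $P$ vanishes at the Frobenius eigenvalues,
\begin{equation}\label{eq:recurrence}
 \sum_{j=0}^nc_jN_{j+t}=\delta(1+c_0q^t)\qquad(t\ge0).
\end{equation}
Subtract the case $t=0$ from the case $t=1$, and use \eqref{eq:HV}. With
$c_{n+1}=0$, the result is
\[
 \sum_{j=2}^{n+1}(c_{j-1}-c_j)(N_j-N)=0.
\]
By \eqref{eq:coefficients}, $N_j=N$ for $1\le j\le n+1$. Now
\eqref{eq:recurrence} with $t=1$ gives $N=q^{1+n/2}+1$, and \eqref{eq:HV} gives
$g=g(\cD)$. A curve with these two invariants is $\F_q$-isomorphic to $\cD$,
by \cite{FT} for $p=2$ and by \cite[Theorem~1.1]{Taf} for $p=3$.
\end{proof}

\section{Lifting the Frobenius relation}\label{sec:lift}
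We now take a sequence of curves as in Section~\ref{sec:series}, with $p$
fixed, $q\to\infty$ and $g\ge\varepsilon g(\cD)\gg\ell^{n+1}$.

\begin{lemma}\label{lem:numerics}
One has $g\asymp\ell^{n+1}$, $N\asymp\ell^{n+2}$, and $N_j=O(\ell^{n+j})$ for
$2\le j\le n$.
\end{lemma}
\begin{proof}
For $p=2$ we have $N=q+1+2q_0g$ and $N_2=q^2+1$. For $p=3$, let $\mu_0$ and
$\mu_1$ be the multiplicities of the factors $T^2+q$ and $T^2+3q_0T+q$ of $P$ in
the characteristic polynomial. Then $N=q+1+3q_0\mu_1$, $N_3=q^3+1$, and
\[
 N_2=q^2+1+q(2\mu_0-\mu_1),\qquad N_4=q^4+1-q^2(2\mu_0-\mu_1).
\]
Both are nonnegative, so $2\mu_0-\mu_1=O(q^2)$ and $\mu_1=2g/3+O(q^2)$. In both
cases $N\asymp g\ell$, and the bounds for $N_j$ follow. Finally,
$N\le(q+1)\delta$ by \eqref{eq:gonality}.
\end{proof}

Projecting the embedding of Lemma~\ref{lem:h} to a plane, we see that
\eqref{eq:hyp} holds. We use the notation of
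Sections~\ref{sec:small}--\ref{sec:count}. Since $H\asymp\ell^n$,
Proposition~\ref{prop:irreducible} gives
\[
 m=n+1.
\]

The ultraproduct of the spaces $L(\delta x_0)$ lies in $A=k(a)$. Its elements
are rational functions of uniformly bounded degree in $a$. Otherwise one
could choose an element for each $\nu$ whose degree tends to infinity, and
these would define an element outside $k(a)$. Thus their pole divisors on a
normal projective model of $A$ have bounded degree. One of largest degree
bounds all the others, as a general linear combination shows. Hence
$\dim L(\delta x_0)$ is bounded, and we may take \eqref{eq:h} to be a finite
sum with $u_j,v_j\in A$.

\subsection{Tangent directions}
For $v\in A$, the derivative $v'=dv/dz$ lies in $A_0A_1$. Indeed, by
Lemma~\ref{lem:Q} there is a nonzero polynomial $R$ over $A_1$ with $R(z,v)=0$.
Take it of least degree. As $A_1$ is perfect, its two partial derivatives do
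not both vanish at $(z,v)$. Since $A_1\subset K^p$, differentiating
$R(z,v)=0$ gives the assertion. Put
\[
 f=\sum_j(u_j\circ\Phi^{-n/2})\,v_j'\ \in A_{-n}A_0A_1.
\]

\begin{lemma}\label{lem:zeros}
The function $f$ is nonzero. The sum of $v_y(f)$ over the nonrational points
$y\in X$ at which $z-z(y)$ is a local parameter is $O(\ell^n)$.
\end{lemma}
\begin{proof}
The function $f\circ\Phi^n$ is the restriction to $\Gamma_n$ of the derivative
of $h$ in its second variable. It is nonzero because $c_n=1$. At a point $y$ as
in the statement, \eqref{eq:local} gives
\[
 v_y(f)=\sum_{2\le j\le n,\ \Phi^jy=y}c_{n-j}q^{-j}.
\]
Since $c_{n-j}=O(\ell^j)$, the total is
$O(\sum_{j=2}^n\ell^{-j}N_j)=O(\ell^n)$.
\end{proof}

Let $\Lambda$ be the curve over $A_0$ with function field $A_0(a^Q)$. Its points
in $\Omega$ that are not algebraic over $A_0$ correspond to the
$A_0$-embeddings $\lambda:A_0A_1\to\Omega$. One of them is the restriction
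$\lambda_0$ of $\iota$. Put
\[
 f_\lambda=\sum_j(u_j\circ\Phi^{-n/2})\,\lambda(v_j').
\]

\begin{proposition}\label{prop:tangent}
One has $f_\lambda=0$ if and only if $\lambda=\lambda_0$.
\end{proposition}
\begin{proof}
Since $h$ vanishes to order $c_0\ge2$ along the diagonal,
$\sum(u_j\circ\Phi^{n/2})v_j'=0$. Applying $\iota$ gives $f_{\lambda_0}=0$.

Suppose that $f_\lambda=0$ and $\lambda\ne\lambda_0$. By \eqref{eq:edge},
$\lambda$ extends to a $B_0$-embedding of $B_0B_1$. Put $b_i=\phi^ib$ and
$b^*=\lambda(b_1)$. The tuple $b^*$ is algebraic over $B_{[-n,0]}$, since
otherwise it would be conjugate to $b_1$ over this field, and $f$ would be zero.
Let $j$ be least such that $b^*$ is algebraic over $B_{[-j,0]}$. Then
$1\le j\le n$.

Let $W$ be the locus of $(b_{-j},\dots,b_0,b^*)$. It has dimension $m+j$, and
codimension one in the locus of $(b_{-j},\dots,b_1)$. It dominates the locus $U$
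of $(b_{-j},\dots,b_0)$. By the minimality of $j$, it also dominates $\phi U$,
the locus of $(b_{1-j},\dots,b_1)$. So Theorem~\ref{thm:HLW} applies to
$W\subset U\times\phi U$. By Proposition~\ref{prop:irreducible}, the solutions
it counts lie on $Y$. Thus, for every dense open set $W^\circ\subset W$,
\begin{equation}\label{eq:many}
 \#\{y\in Y:(b_{-j}(y),\dots,b_1(y))\in W^\circ\}\gg\ell^{m+j}.
\end{equation}
We have $\lambda(a^Q)\ne\lambda_0(a^Q)=a^Q\circ\Phi^{-1}$, and the right side is a
tuple in $A_{-1}$. So we can choose $W^\circ$ such that $a^Q$ and
$a^Q\circ\Phi^{-1}$ differ at all the points counted in \eqref{eq:many}. Their
images in $X$ are then not rational.

We estimate the order of $f$ at these points. For a fixed $s$ we have
$f^{p^s}=R(b_{-n},b_0,b_1)$, where $R$ is a sum of products of a rational
function of the first entry and a rational function of the last two. Choose a
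dense open set $Z^2\subset Z$ which is flat over $\phi\Sigma$, with geometrically
irreducible fibres. Let $\Pi_t$ be the variety of sequences $(y_{-t},\dots,y_1)$
with $(y_i,y_{i+1})\in\phi^iZ^2$ for all $i$. Shrinking $Z^2$, we may assume that
$R$ is regular on $\Pi_n$.

Choose an open set $\Pi^\circ\subset\Pi_j$ meeting $W$, in which $W$ is the zero
set of a regular function $\rho$. The map $\Pi_n\to\Pi_j$ is flat with
irreducible fibres. So the inverse image of $W\cap\Pi^\circ$ is irreducible,
with generic point $(b_{-n},\dots,b_0,b^*)$. The function $R$ vanishes at this
point. By the Nullstellensatz, $R^r/\rho$ is regular on the inverse image of
$\Pi^\circ$, for some fixed $r$.

Take $W^\circ\subset\Pi^\circ$. If $y$ is counted in \eqref{eq:many}, then
$(b_0(y),b_1(y))\in Z^2$. Applying powers of $\phi$, we see that
$(b_{-n}(y),\dots,b_1(y))\in\Pi_n$. Now $\rho(b_{-j},\dots,b_1)$ vanishes at $y$,
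and its $Q^j$-th power is a function on $Y$. Hence
\[
 v_y(f)\ge\frac1{rp^sQ^j}\gg\ell^{-j}.
\]
The degree of $\pi$ is bounded, and $z-z(y)$ is a local parameter at all but
$O(g)=O(\ell^m)$ points of $X$. So \eqref{eq:many} shows that the sum in
Lemma~\ref{lem:zeros} is $\gg\ell^m=\ell^{n+1}$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:tangent}
Every rational map from $\Sigma$ to an abelian variety over $k$ is constant.
Moreover $B_0\subset A_0B_n$.
\end{corollary}
\begin{proof}
For a suitable $s$, we may view $f^{p^s}$ as a nonzero rational function on
$\Lambda$ over $\overline{A_{[-n,0]}}$. It is a linear combination of functions
defined over $A_0$, so its poles are algebraic over $A_0$. By
Proposition~\ref{prop:tangent}, its divisor is a positive multiple of
$\lambda_0$ plus a divisor defined over $\overline{A_0}$. The image of
$\lambda_0$ in the Jacobian of $\Lambda$ is therefore algebraic over $A_0$. The
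point $\lambda_0$ itself is not, so $\Lambda$ has genus zero.

Thus $\overline{A_0}A_1$ is the perfect closure of a rational function field
over $\overline{A_0}$. It contains $B_1$, by \eqref{eq:edge}. A $B_1$-point of
an abelian variety over $k$ is consequently defined over
$\overline{A_0}\cap B_1=k$. Applying $\phi^{-1}$ proves the first assertion.

If $\sigma$ is an automorphism of $\Omega$ over $A_{-n}A_0$, then
$f_{\sigma\lambda_0}=\sigma(f_{\lambda_0})=0$, so $\sigma\lambda_0=\lambda_0$.
Hence $A_{-1}\subset A_{-n}A_0$, and $\iota$ gives $A_1\subset A_0A_n$. For
$1\le j\le n$, linear disjointness over $A_j$ yields
\[
 A_1\subset A_{[0,j]}\cap A_0A_{[j,n]}=A_0A_j.
\]
By translation, $A_{i+1}\subset A_iA_n$ for $0\le i<n$. So $A_{[0,n]}=A_0A_n$, and
$B_0\subset A_{[0,n]}B_n=A_0B_n$.
\end{proof}

\subsection{The Jacobian of the covering}
\begin{proposition}\label{prop:lift}
One has $P(\Phi)=0$ on $\Jac(Y)$.
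\end{proposition}
\begin{proof}
Let $E\subset\Sigma\times\Sigma$ be the locus of $(b\circ\Phi^{n/2},b)$. Since
$n=m-1$, it is a hypersurface, by part (3) of Proposition~\ref{prop:chain}. Let
$\gamma\in G$ and $\gamma\ne1$. If $(b\circ\Phi^{n/2},b\circ\gamma)$ lay on $E$, it
would be a generic point. This would give an automorphism of $B_0B_n$ which
fixes $A_0B_n$ and moves $B_0$, contrary to Corollary~\ref{cor:tangent}. Apply
$\iota$ and compose with $\Phi^n$. We conclude that, for $i=0$ and for $i=n$,
\begin{equation}\label{eq:ends}
 (b\circ\Phi^{n/2},\,b\circ\gamma\Phi^i)\in E\iff\gamma=1.
\end{equation}

By Corollary~\ref{cor:tangent}, a normal projective model of $\Sigma$ has trivial
Albanese variety. Every divisor on its square is thus linearly equivalent to a
sum of divisors pulled back from the two factors
\cite[Ch.~VI, \S\S1--2]{Lang}. So there are a smooth affine dense open set
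$\Sigma^\circ\subset\Sigma$ and a regular function $R$ on
$\Sigma^\circ\times\Sigma^\circ$ with divisor $E$. We may assume that the $u_j$
and $v_j$ are regular on $\Sigma^\circ$. As $h$ vanishes on the diagonal,
$\sum u_j\otimes v_j$ vanishes on $E$, and is divisible by $R$.

Put $\widetilde h(x,y)=R(b(\Phi^{n/2}x),b(y))$ on $Y\times Y$. Away from finitely
many fibres of the projections, it is regular and divides the pullback of $h$.
Let $\Gamma_{\gamma,i}$ be the graph of $\gamma\Phi^i$. Up to fibres, the divisor
of $\widetilde h$ is
\[
 D=\sum_{\gamma\in G}\sum_{i=0}^nc_{\gamma,i}\Gamma_{\gamma,i},\qquad
 0\le c_{\gamma,i}\le c_i.
\]
By \eqref{eq:ends}, we have $c_{1,n}=1$, and $c_{\gamma,0}=c_{\gamma,n}=0$ for
$\gamma\ne1$. Since $D$ is equivalent to a sum of fibres,
\begin{equation}\label{eq:group-relation}
 \sum_{\gamma,i}c_{\gamma,i}\,\gamma\Phi^i=0\quad\text{on }\Jac(Y).
\end{equation}
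Pushing this down gives a monic polynomial of degree $n$ which annihilates
Frobenius on $\Jac(X)$. Every root of $P$ occurs on $X$, by the proof of
Lemma~\ref{lem:numerics}. That polynomial is therefore $P$, and
\begin{equation}\label{eq:sum}
 \sum_\gamma c_{\gamma,i}=c_i.
\end{equation}

It remains to prove that $c_{\gamma,i}=0$ for $\gamma\ne1$ and $0<i<n$. The degrees
of $D$ over the two factors are $\delta$ and $c_0\delta$. Hence
$D\cdot\Gamma_{\gamma,i}=\delta(q^i+c_0)$. On the other hand,
\[
 \Gamma_{\gamma,i}^2=q^i(2-2g(Y)),\qquad
 \Gamma_{\gamma,i}\cdot\Gamma_{\gamma,i+1}=q^i\,\#Y(\F_q),
\]
and the other graphs meet $\Gamma_{\gamma,i}$ nonnegatively. Thus
\[
 c_{\gamma,i+1}\,\#Y(\F_q)\le2g(Y)\,c_{\gamma,i}+\delta(1+c_0q^{-i}).
\]
By \eqref{eq:genusY} and Corollary~\ref{cor:count}, this gives
$c_{\gamma,i+1}=O(c_{\gamma,i}/\ell+\ell^{n-2-i})$. For $\gamma\ne1$ we start from
$c_{\gamma,0}=0$ and obtain $c_{\gamma,i}=O(\ell^{n-1-i})$. Since
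$c_i\asymp\ell^{n-i}$, equation \eqref{eq:sum} shows that
\[
 0\le c_i-c_{1,i}=o(c_i).
\]

The function $R$ is a finite sum of products, so the functions
$\widetilde h(x,\cdot)$ span a space of bounded dimension. For general $x$, the
function $\widetilde h(x,\cdot)$ vanishes to order $c_{1,i}$ at the general point
$\Phi^ix$. Hence $c_{1,i}$ is an order of this space, and its $p$-adic digit sum
is bounded. By \eqref{eq:table}, for $i<n$ the number $c_i$ is an unbounded
power of $p$, or twice such a power. If $0<c_i-c_{1,i}=o(c_i)$, the expansion of
$c_{1,i}$ contains an unbounded string of digits $p-1$. This is impossible, so
$c_{1,i}=c_i$. By \eqref{eq:sum}, the relation \eqref{eq:group-relation} now
reads $P(\Phi)=0$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails for some $\varepsilon$, there is a sequence of
counterexamples with $q\to\infty$ and $p$ fixed. Consider the Galois covering
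$Y\to X$ of Proposition~\ref{prop:structure}. By Proposition~\ref{prop:lift}, the
Frobenius eigenvalues of $Y$ are roots of $P$. By Corollary~\ref{cor:count} and
\eqref{eq:genusY},
\[
 2\,\#Y(\F_q)=(2+o(1))q^{1+n/2},\qquad
 (q+2)\delta+2g(Y)-2=(1+o(1))q^{1+n/2}.
\]
Proposition~\ref{prop:gap} gives $Y\cong\cD$ over $\F_q$. Hence $X\cong\cD/G$
for almost all members of the sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
Apply Theorem~\ref{thm:main} with $\varepsilon=2/5$. For large $q$, the Hurwitz
formula forces $|G|\le2$. The Suzuki and Ree groups each have a single class of
involutions. The different of the quotient map by an involution has degree
$2q_0+2$ for $p=2$, and $q+1$ for $p=3$; see \cite{GKT,CO}. The Hurwitz formula
gives the stated genera.
\end{proof}

\end{document}
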